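\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\tr}{\mbox{tr}}

\begin{document}

\title{Optimal squeezing and inseparability in pumped and damped Bose-Hubbard dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the best squeezing and Duan-Simon inseparability which a Bose-Hubbard dimer can sustain against loss from one well. The quadrature variances of the damped well cannot remain below half the vacuum level, the Duan-Simon sum cannot remain below half its separability threshold, and the entanglement of formation cannot remain above two ebits. These limits follow from the full master equation. They hold for every Hamiltonian and for non-Gaussian states, and they extend to loss at both wells. With adjustable well depths and large atom numbers, we find stable operating points which come arbitrarily close to each of the first two limits, and others at which the undamped well is squeezed arbitrarily strongly.
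\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Optical potentials for condensed atoms can now be shaped almost at will~\cite{painting}, and atoms can be removed from a single chosen well~\cite{NDC}. With a coherent supply of atoms added, a double well becomes a matter-wave version of two coupled Kerr cavities, only one of which need be lossy. Olsen, Chianca and Dechoum~\cite{OCD} simulated this system in the truncated Wigner approximation. They reported steady-state quadrature variances down to $0.62$, against a vacuum level of $1$, and Duan-Simon sums down to $2.8$, against a separability threshold of $4$. In this work we ask how far these figures can be improved. We will show that the optimal values are $1/2$ for the variance in the damped well, $0$ for the variance in the undamped well, and $2$ for the Duan-Simon sum. The lower bounds involve no approximation and hold for any Hamiltonian. We also obtain bounds of the same generality on the entanglement of formation and on Einstein-Podolsky-Rosen (EPR) steering.

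The simulations of Ref.~\cite{OCD} were later extended to non-Gaussian statistics and steering~\cite{OlsenEPR} and to three wells~\cite{trimer}, while Casteels and Wouters studied entanglement in a bistable photonic dimer~\cite{Casteels}. A factor of two, or 3~dB, has long been known as the limit of squeezing inside a parametric oscillator~\cite{Milburn,Collett}. It can be exceeded in a weakly damped mode which is cooled by a strongly damped one~\cite{Kronwald,Lu,Qin}. The closest general results known to us concern quadratic Hamiltonians. Rudnicki and Gneiting~\cite{Rudnicki}, and then Linowski, Gneiting and Rudnicki~\cite{Linowski}, asked which Gaussian states can be stabilised against local damping. The latter proved that the logarithmic negativity is at most $\log 2$ in several cases, including that of equal damping rates. More recently, Massel has bounded the sum of the squeezed variances of two linearly coupled and parametrically driven modes~\cite{Massel}, and Yoshimura and Hamazaki have used a sum rule for the inverse covariance matrix of uniformly damped Gaussian steady states~\cite{Yoshimura}. These results leave open whether a strong nonlinearity could do better by producing non-Gaussian states. To answer this we start from the observation of Sauer, Gneiting and Buchleitner that no Hamiltonian can compensate for a change in the eigenvalues of the density matrix~\cite{Sauer,spectral}. We then show that squeezing or entanglement beyond certain thresholds forces the entropy to grow.

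\section{Physical model and master equation}
\label{sec:model}

With $\hbar=1$, and in the frame rotating with the pump, the dimer has the Hamiltonian
\begin{equation}
{\cal H}=\sum_{j=1}^{2}\left(\Delta_j\hat a_j^\dag\hat a_j+\chi\hat a_j^{\dag2}\hat a_j^2\right)
-J\left(\hat a_1^\dag\hat a_2+\hat a_2^\dag\hat a_1\right)
+i\left(\epsilon\hat a_1^\dag-\epsilon^*\hat a_1\right).
\label{eq:H}
\end{equation}
Here $\chi$, $J$ and $\epsilon$ are the strengths of the collisions, the tunnelling and the pump, and the detunings $\Delta_j$ are set by the well depths. Loss into empty reservoirs gives
\begin{equation}
\frac{d\rho}{dt}=-i[{\cal H},\rho]+{\cal L}\rho,\qquad
{\cal L}\rho=\sum_j\gamma_j\left(2\hat a_j\rho\hat a_j^\dag-\hat a_j^\dag\hat a_j\rho-\rho\hat a_j^\dag\hat a_j\right),
\label{eq:master}
\end{equation}
with $\gamma_j\geq0$ and $\gamma=\gamma_1+\gamma_2>0$. The two configurations of Ref.~\cite{OCD} have $\Delta_1=\Delta_2=0$ and one vanishing loss rate.

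In Sec.~\ref{sec:limits}, ${\cal H}$ may be any Hamiltonian, possibly time dependent, which generates a unitary evolution. We assume only that $\rho(t)$ is a normalised solution of Eq.~(\ref{eq:master}), read as an integral equation in the interaction picture of ${\cal H}$, and that $\langle\hat N^2\rangle$ is bounded on finite time intervals, where $\hat N=\sum_j\hat a_j^\dag\hat a_j$. The last condition makes ${\cal L}\rho$ trace class. For Eq.~(\ref{eq:H}) it holds whenever it holds initially. Only the pump can increase $\hat N$, and it does so in unit steps, so that for $N_0\geq1$
\begin{equation}
\frac{d}{dt}\langle\hat N\rangle\leq2|\epsilon|\langle\hat N\rangle^{1/2},\qquad
\frac{d}{dt}\langle(\hat N+N_0)^l\rangle\leq c_l|\epsilon|\langle(\hat N+N_0)^{l-1/2}\rangle,
\label{eq:moments}
\end{equation}
where $c_l$ depends only on the positive integer $l$.

\section{Quantities of interest}
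\label{sec:interest}

We use the quadratures $\hat X_j(\theta)=\hat a_je^{-i\theta}+\hat a_j^\dag e^{i\theta}$ and $\hat Y_j(\theta)=\hat X_j(\theta+\pi/2)$, and write $V$ for a variance. Squeezing and inseparability are measured by
\begin{equation}
V_j=\min V(\hat X_j),\qquad
DS=\min\left[V(\hat X_1+\hat X_2)+V(\hat Y_1-\hat Y_2)\right],
\end{equation}
with the minima taken over the quadrature angles. Well $j$ is squeezed if $V_j<1$, and the wells are entangled if $DS<4$~\cite{Duan,Simon}. For steering we use
\begin{equation}
\Pi_j=\inf V(\hat X_j+\hat O)\,V(\hat Y_j+\hat O'),
\end{equation}
where the infimum is over the angle and over all observables $\hat O,\hat O'$ of the other well with finite variance. This includes the linear inference of Reid~\cite{Reid}, for which a product below $1$ demonstrates the EPR paradox.

Since variances can miss the entanglement of a non-Gaussian state, we also consider the entanglement of formation, $E_F$~\cite{Bennett}. This is the infimum of the mean entropy of entanglement over all pure-state ensembles, discrete or continuous, which represent $\rho$. We write $S=-\tr(\rho\ln\rho)$ for the entropy of the full two-well state. A single mode with mean occupation $n$ has entropy at most
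\begin{equation}
G(n)=(n+1)\ln(n+1)-n\ln n,
\end{equation}
which is increasing and concave. In particular, $S\leq2G(\langle\hat N\rangle/2)$.

One further quantity will connect these measures to the entropy. Let $\rho=\sum_\mu p_\mu|\mu\rangle\langle\mu|$, with a complete set of eigenvectors, and define
\begin{equation}
{\cal K}_j=\sum_{\mu\nu}|\langle\mu|\hat a_j|\nu\rangle|^2f(p_\mu,p_\nu),\qquad
f(p,q)=p-q-q\ln\frac pq\geq0.
\label{eq:K}
\end{equation}
We set $f(p,0)=p$ and $f(0,q)=\infty$ for $q>0$. Terms with $p_\mu=p_\nu=0$, or with a vanishing matrix element, are omitted. The vacuum has ${\cal K}_j=1$. We will need three lower bounds,
\begin{equation}
f(p,q)\geq\frac{3(p-q)^2}{2(2p+q)},\qquad
f(p,q)\geq\frac{8(p-q)^2}{9(p+q)},\qquad
f(p,q)\geq(\sqrt p-\sqrt q)^2,
\label{eq:scalar}
\end{equation}
the first of which is familiar from proofs of Pinsker's inequality~\cite{Kemperman}. They are immediate if $p$ or $q$ vanishes, and otherwise homogeneity lets us set $q=1$. In the first two cases the left side minus the right side then vanishes at $p=1$ and has the derivative
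\begin{equation}
\frac{(p-1)^3}{p(2p+1)^2}\qquad\mbox{and}\qquad\frac{(p-1)(p-3)^2}{9p(p+1)^2},
\end{equation}
respectively, so that $p=1$ is its minimum. In the third case the difference is $2(\sqrt p-1-\ln\sqrt p)\geq0$.

\section{Loss at either or both wells}
\label{sec:limits}

Let an overline denote the time average over $0\leq t\leq T$, and set
\begin{equation}
\eta=\frac{S(T)-S(0)}{2\gamma T}.
\end{equation}
Our main result is that, for every Hamiltonian and every $T>0$,
\begin{eqnarray}
\gamma_1/\overline{V_1}+\gamma_2/\overline{V_2}&\leq&2\gamma(1+\eta),\label{eq:mainV}\\
\overline{DS}&\geq&2/(1+\eta),\label{eq:mainDS}\\
\overline{E_F}&\leq&G(1+\eta),\label{eq:mainE}\\
\gamma_1\overline{\Pi_1}^{\,-1/2}+\gamma_2\overline{\Pi_2}^{\,-1/2}&\leq&\tfrac98\gamma(1+\eta).\label{eq:mainEPR}
\end{eqnarray}
In a steady state $\eta=0$. If only well $j$ is damped, every steady state with finite $\langle\hat N^2\rangle$ therefore obeys
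\begin{equation}
V_j\geq\frac12,\qquad DS\geq2,\qquad E_F\leq2\ln2,\qquad\Pi_j\geq\frac{64}{81}.
\label{eq:steady}
\end{equation}
The second and third of these hold for any pair of loss rates.

\subsection{Entropy balance}

We first show that
\begin{equation}
\gamma_1\overline{{\cal K}_1}+\gamma_2\overline{{\cal K}_2}\leq\gamma(1+\eta).
\label{eq:balance}
\end{equation}
To avoid differentiating $S$ where eigenvalues vanish, take $\delta>0$ and define $S_\delta=\tr\,\phi_\delta(\rho)$, with $\phi_\delta(p)=-\int_0^p\ln(q+\delta)\,dq$. The function $\phi_\delta$ is analytic on a neighbourhood of $[0,1]$ and vanishes at zero. Being unitarily invariant, $S_\delta$ may be evaluated in the interaction picture, where $\rho$ is absolutely continuous in trace norm. For almost all $t$ we then have
\begin{equation}
\frac{dS_\delta}{dt}=-\tr\left[\ln(\rho+\delta)\,{\cal L}\rho\right]
=-2\sum_j\gamma_j\sum_{\mu\nu}|\langle\mu|\hat a_j|\nu\rangle|^2\,p_\nu\ln\frac{p_\mu+\delta}{p_\nu+\delta}.
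\end{equation}
The commutation relation gives
\begin{equation}
1=\langle\hat a_j\hat a_j^\dag\rangle-\langle\hat a_j^\dag\hat a_j\rangle
=\sum_{\mu\nu}|\langle\mu|\hat a_j|\nu\rangle|^2(p_\mu-p_\nu).
\end{equation}
Both sums converge absolutely, since $\langle\hat N\rangle$ is finite. Combining them and integrating,
\begin{equation}
\gamma T+\frac{S_\delta(T)-S_\delta(0)}2=\int_0^T\!dt\sum_j\gamma_j\sum_{\mu\nu}|\langle\mu|\hat a_j|\nu\rangle|^2
\left[p_\mu-p_\nu-p_\nu\ln\frac{p_\mu+\delta}{p_\nu+\delta}\right].
\end{equation}
The bracket is non-negative for $p_\mu\geq p_\nu$, because $\ln(1+x)\leq x$, and is at least $-p_\nu$ otherwise. The lower bound $-p_\nu$ contributes $-\sum_j\gamma_j\langle\hat a_j^\dag\hat a_j\rangle$, which is integrable. As $\delta\to0$ the bracket tends to $f(p_\mu,p_\nu)$, while $S_\delta\to S+1<\infty$ by monotone convergence. Fatou's lemma now gives Eq.~(\ref{eq:balance}).

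\subsection{Quadrature correlations}

We next bound ${\cal K}_j$ from below at a fixed time, and may suppose it finite. The step is similar in spirit to the quantum de Bruijn identity, which relates entropy growth under diffusion to a Fisher information~\cite{Konig}. Write $a_{\mu\nu}=\langle\mu|\hat a_j|\nu\rangle$. For any operator $\hat C$ with $\langle\hat C\hat C^\dag\rangle$ and $\langle\hat C^\dag\hat C\rangle$ finite,
\begin{equation}
\langle[\hat a_j,\hat C^\dag]\rangle=\sum_{\mu\nu}(p_\mu-p_\nu)\,a_{\mu\nu}C_{\mu\nu}^*.
\end{equation}
The Cauchy-Schwarz inequality and the first bound of Eq.~(\ref{eq:scalar}) give
\begin{eqnarray}
|\langle[\hat a_j,\hat C^\dag]\rangle|^2
&\leq&\sum_{\mu\nu}\frac{(p_\mu-p_\nu)^2}{2p_\mu+p_\nu}|a_{\mu\nu}|^2\;\sum_{\mu\nu}(2p_\mu+p_\nu)|C_{\mu\nu}|^2\nonumber\\
&\leq&\tfrac23{\cal K}_j\left(2\langle\hat C\hat C^\dag\rangle+\langle\hat C^\dag\hat C\rangle\right).
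\label{eq:CS1}
\end{eqnarray}
With the weight $p_\mu+p_\nu$ and the second bound, we find in the same way
\begin{equation}
|\langle[\hat a_j,\hat C^\dag]\rangle|^2\leq\tfrac98{\cal K}_j\left(\langle\hat C\hat C^\dag\rangle+\langle\hat C^\dag\hat C\rangle\right).
\label{eq:CS2}
\end{equation}

Since ${\cal K}_j$ does not depend on the phase of $\hat a_j$, we may take the quadrature angle to be zero. Let $\hat u$ and $\hat v$ be $\hat X_j+\hat O$ and $\hat Y_j+\hat O'$ with their means subtracted, so that $[\hat a_j,\hat u]=1$ and $[\hat a_j,\hat v]=i$. Putting $\hat C=\hat u$ in Eq.~(\ref{eq:CS1}) gives $1\leq2{\cal K}_jV(\hat u)$. Next put
\begin{equation}
\hat C=\frac{\hat u}{V(\hat u)}+\frac{i\hat v}{V(\hat v)},\qquad\lambda=\frac1{V(\hat u)}+\frac1{V(\hat v)},
\end{equation}
for which $[\hat a_j,\hat C^\dag]=\lambda$ and $\langle\hat C\hat C^\dag\rangle+\langle\hat C^\dag\hat C\rangle=2\lambda$. Equation~(\ref{eq:CS2}) gives $\lambda\leq9{\cal K}_j/4$. If $\hat u$ and $\hat v$ commute, then $\langle\hat C\hat C^\dag\rangle=\langle\hat C^\dag\hat C\rangle=\lambda$, and Eq.~(\ref{eq:CS1}) improves this to $\lambda\leq2{\cal K}_j$. The Duan-Simon operators $\hat X_1+\hat X_2$ and $\pm(\hat Y_1-\hat Y_2)$ commute, and have the required form for both $j=1$ and $j=2$. Using $\lambda\geq2/\sqrt{V(\hat u)V(\hat v)}\geq4/[V(\hat u)+V(\hat v)]$, we conclude that for each well
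\begin{equation}
{\cal K}_j\geq\frac1{2V_j},\qquad{\cal K}_j\geq\frac2{DS},\qquad{\cal K}_j\geq\frac8{9\sqrt{\Pi_j}}.
\label{eq:Klower}
\end{equation}
Inserting these in Eq.~(\ref{eq:balance}), and applying Jensen's inequality to the time averages, proves Eqs.~(\ref{eq:mainV}), (\ref{eq:mainDS}) and (\ref{eq:mainEPR}).

\subsection{Entanglement of formation}

To bound $E_F$ we decompose $\rho$ into states which are localised in the phase space of well $j$. With $|z\rangle$ the coherent states of that well, define a probability density $P(z)$ and normalised two-well states $\rho_z$ by
\begin{equation}
P(z)\rho_z=\frac1\pi\sqrt\rho\,\left(|z\rangle\langle z|\otimes\hat 1\right)\sqrt\rho,
\end{equation}
so that $\int d^2z\,P(z)\rho_z=\rho$. Let $n_z=\tr[\rho_z(\hat a_j-z)^\dag(\hat a_j-z)]$. The integrals of $z$, $z^*$ and $|z|^2$ against $|z\rangle\langle z|/\pi$ are $\hat a_j$, $\hat a_j^\dag$ and $\hat a_j\hat a_j^\dag$. Hence
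\begin{eqnarray}
\int d^2z\,P(z)n_z&=&\langle\hat a_j^\dag\hat a_j\rangle+\langle\hat a_j\hat a_j^\dag\rangle-2\,\tr\left(\sqrt\rho\,\hat a_j\sqrt\rho\,\hat a_j^\dag\right)\nonumber\\
&=&\sum_{\mu\nu}|a_{\mu\nu}|^2\left(\sqrt{p_\mu}-\sqrt{p_\nu}\right)^2\;\leq\;{\cal K}_j,
\end{eqnarray}
by the third bound of Eq.~(\ref{eq:scalar}). The sum on the second line is a Wigner-Yanase skew information~\cite{WY}.

Now resolve each $\rho_z$ into its eigenvectors. By concavity of the entropy, their mean entanglement is at most the entropy of well $j$ in the state $\rho_z$. A displacement does not change this entropy, so it is at most $G(n_z)$. Concavity of $G$ then gives $E_F\leq G({\cal K}_j)$. As this holds for both wells,
\begin{equation}
E_F\leq G\left(\frac{\gamma_1{\cal K}_1+\gamma_2{\cal K}_2}\gamma\right),
\end{equation}
and Eq.~(\ref{eq:mainE}) follows from Jensen's inequality and Eq.~(\ref{eq:balance}).

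\subsection{Consequences for the dimer}

For the Bose-Hubbard Hamiltonian with a bounded pump, Eq.~(\ref{eq:moments}) shows that $\langle\hat N\rangle$ grows at most as $T^2$. The entropy therefore grows at most logarithmically, and $\eta=O(\ln T/T)$. The limits of Eq.~(\ref{eq:steady}) thus apply to long-time averages whether or not a steady state is reached, and even if the well depths, tunnelling, collisions and pump are modulated. They may be exceeded only for part of the time. In particular, the Reid product for the damped well in the scheme of Ref.~\cite{OlsenEPR} cannot be held below $64/81\approx0.79$.

With loss at both wells, Eq.~(\ref{eq:mainV}) and the Cauchy-Schwarz inequality give, in any steady state,
\begin{equation}
V_j\geq\frac{\gamma_j}{2(\gamma_1+\gamma_2)},\qquad
V_1+V_2\geq\frac12+\frac{\sqrt{\gamma_1\gamma_2}}{\gamma_1+\gamma_2}.
\label{eq:both}
\end{equation}
The second expression is the minimum found by Massel for a family of quadratic Hamiltonians~\cite{Massel}. We see that, for empty reservoirs, no Hamiltonian can improve on it.

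\section{Pumping and loss at the first well}
\label{sec:attain}

We now show that the dimer can approach the limits on $V_1$ and $DS$, and that $V_2$ has no positive lower limit when $\gamma_2=0$. We take $\gamma_1=\gamma$, $\chi>0$, and units with $J=1$.

\subsection{Fluctuations for large atom numbers}

For real classical amplitudes $\alpha_j$, define
\begin{equation}
g_j=2\chi\alpha_j^2,\qquad m_j=\Delta_j+g_j,\qquad k_j=\Delta_j+3g_j.
\end{equation}
The mean-field equations are stationary when
\begin{equation}
\alpha_1=m_2\alpha_2,\qquad\epsilon=\gamma\alpha_1+i(m_1\alpha_1-\alpha_2).
\label{eq:MF}
\end{equation}
We may therefore choose $m_1$, $m_2$ and $g_2>0$ freely. They fix $g_1=m_2^2g_2$, the detunings and the pump. The limit of large atom number is $\chi\to0$ with these three numbers and $\gamma$ held constant.

In terms of $\hat b_j=\hat a_j-\alpha_j$, Eq.~(\ref{eq:MF}) cancels all linear terms. The master equation then has the damping of Eq.~(\ref{eq:master}) acting on $\hat b_1$, and the Hamiltonian
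\begin{equation}
{\cal H}_2+\sum_j\left[2\chi\alpha_j\left(\hat b_j^{\dag2}\hat b_j+\hat b_j^\dag\hat b_j^2\right)+\chi\hat b_j^{\dag2}\hat b_j^2\right],
\label{eq:shifted}
\end{equation}
where ${\cal H}_2$ is quadratic and independent of $\chi$. With ${\cal H}_2$ alone, the symmetrised covariance matrix of $(\hat X_1,\hat X_2,\hat Y_1,\hat Y_2)$ at $\theta=0$ obeys
\begin{equation}
\frac{d{\sf V}}{dt}={\sf AV}+{\sf VA}^T+{\sf D},\qquad
{\sf A}=\begin{bmatrix}-\gamma&0&m_1&-1\\0&0&-1&m_2\\-k_1&1&-\gamma&0\\1&-k_2&0&0\end{bmatrix},
\label{eq:Lyap}
\end{equation}
with ${\sf D}=2\gamma\,\mbox{diag}(1,0,1,0)$.

Equation~(\ref{eq:Lyap}) becomes exact as $\chi\to0$. This is a limit of the kind studied by Hepp~\cite{Hepp}, and we verify it with a number cutoff, in the spirit of Rodnianski and Schlein~\cite{RS}. Start from the coherent state $|\alpha_1,\alpha_2\rangle$ and let $\hat n=1+\sum_j\hat b_j^\dag\hat b_j$. The sum in Eq.~(\ref{eq:shifted}) adds terms of size $O(\sqrt\chi\,\langle\hat n^2\rangle)$ to the equations for the first and second moments. It is thus enough to bound $\langle\hat n^2\rangle$ on $[0,T]$, uniformly in $\chi\leq1$.

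Consider $F(n)=\min(n,1/\chi)^4$. Damping cannot increase $\langle F(\hat n)\rangle$. The terms of the Hamiltonian which change $n$ connect each number state to a bounded number of others, change $n$ by at most two, and have matrix elements $O(n+\sqrt\chi\,n^{3/2})$. For $n\leq1/\chi+2$ these elements are $O(n)$ and the change of $F$ is $O(F/n)$, while for larger $n$ there is no change of $F$. It follows that $d\langle F\rangle/dt\leq c\langle F\rangle$, with $c$ independent of $\chi$. Hence $\langle F\rangle\leq e^{cT}$, and the probability that $n>1/\chi$ is at most $\chi^4e^{cT}$. Since $\epsilon$ and $\alpha_j$ are $O(\chi^{-1/2})$, Eq.~(\ref{eq:moments}) with $N_0=1/\chi$ and $l=4$ gives $\langle\hat n^4\rangle=O(\chi^{-4})$ on $[0,T]$. By the Cauchy-Schwarz inequality,
\begin{equation}
\langle\hat n^2\rangle\leq\langle F\rangle^{1/2}+\left(\langle\hat n^4\rangle\chi^4e^{cT}\right)^{1/2}=O(1),
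\end{equation}
as required.

To decide stability we introduce
\begin{eqnarray}
&&w_1=1+k_1m_1+\gamma^2,\qquad w_2=1+k_2m_2,\nonumber\\
&&w_0=(m_1m_2-1)(k_1k_2-1)+\gamma^2k_2m_2,\nonumber\\
&&h=w_1w_2-w_0=\gamma^2+(k_1+m_2)(k_2+m_1).
\end{eqnarray}
The characteristic polynomial of ${\sf A}$ is
\begin{equation}
\Lambda(s)=s^4+2\gamma s^3+(w_1+w_2)s^2+2\gamma w_2s+w_0,
\end{equation}
so that, by the Routh-Hurwitz criterion, the operating point is stable when $w_0$, $w_2$ and $h$ are all positive. The covariance then relaxes to the unique stationary solution of Eq.~(\ref{eq:Lyap}).

All values below refer to this solution, that is, to the exact dynamics with $\chi\to0$ followed by $T\to\infty$. In this order of limits $\langle\hat n\rangle$ stays bounded, and so does $S$. Thus $\eta\to0$, and the bounds of Eq.~(\ref{eq:steady}) are the relevant ones.

\subsection{Inseparability}

Let $0<d\leq1$, $\kappa=1-d$ and $g=1-d/2$, and choose
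\begin{equation}
g_1=g_2=g,\qquad\Delta_1=-2+\tfrac32d,\qquad\Delta_2=-2+\tfrac12d.
\end{equation}
Then $m_1=-\kappa$, $m_2=-1$, $k_1=1$ and $k_2=\kappa$, so the wells have equal populations and opposite phases. We find $w_2=d$, $h=\gamma^2$ and $w_0=d^2-\kappa\gamma^2$, and the point is stable for $\gamma<d$. The stationary covariance is
\begin{equation}
{\sf V}={\sf 1}+\frac g{w_0}{\sf R},\qquad
{\sf R}=\begin{bmatrix}
\kappa d&d&\gamma\kappa&-\gamma\kappa\\
d&d+\gamma^2&\gamma&-\gamma\\
\gamma\kappa&\gamma&d&-d\\
-\gamma\kappa&-\gamma&-d&\kappa(d+\gamma^2)
\end{bmatrix}.
\end{equation}
To check this, let ${\sf E}$ be the matrix which exchanges each $X_j$ with $Y_j$. Direct calculation gives ${\sf AR}=w_0{\sf E}$ and ${\sf A}+{\sf A}^T+{\sf D}=-2g{\sf E}$, so the right side of Eq.~(\ref{eq:Lyap}) vanishes. Reading off the variances,
\begin{equation}
V(\hat Y_1+\hat Y_2)=1+\frac d2,\qquad
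V(\hat X_1-\hat X_2)=1+\frac d2+\frac{gd\gamma^2}{d^2-\kappa\gamma^2}.
\end{equation}
Their sum is the Duan-Simon combination at $\theta=\pi/2$. Taking $\gamma=d/2$, we obtain
\begin{equation}
2\leq DS\leq2+\tfrac43d,
\end{equation}
and the limit is reached as $d\to0$. For $d=0.1$ the sum is $2.13$.

The argument of Giedke {\em et al.}~\cite{Giedke} shows that any two-mode state with $DS=4y<4$ has $E_F\geq G[(1-y)^2/4y]$. As $d\to0$ this tends to $G(1/8)$, which exceeds $0.56$ ebits. Our upper bound of two ebits is therefore within a factor of four of the optimum.

\subsection{Squeezing in the damped well}

Let $0<x\leq1/2$, and choose $g_1=x^3$, $g_2=x$, $\Delta_j=-2g_j$ and $\gamma=x$, so that $k_j=-m_j=g_j$. The quantities $w_2=1-x^2$, $h=x^4(2-x^2)$ and $w_0=(1-x^4)^2-x^4$ are all positive. In the Langevin equations equivalent to Eq.~(\ref{eq:Lyap}), the quadratures $u=(X_1-Y_1)/\sqrt2$ and $v=(X_2+Y_2)/\sqrt2$ form a closed pair,
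\begin{equation}
\frac{du}{dt}=-(x-x^3)u-v+\xi,\qquad\frac{dv}{dt}=u-xv,
\end{equation}
where $\xi$ is white noise of intensity $2x$. Stationarity requires $\langle uv\rangle=xV(v)$, $V(u)=(1+2x^2-x^4)V(v)$ and $(1-x^2)V(u)+V(v)=1$. Hence
\begin{equation}
\frac12\leq V_1\leq V(u)=\frac{1+2x^2-x^4}{(2-x^2)(1+x^2-x^4)}.
\end{equation}
The right side is $0.51$ at $x=0.1$ and tends to $1/2$ as $x\to0$.

\subsection{Squeezing in the undamped well}

Let $\xi_X$ and $\xi_Y$ be the independent white noises, of intensity $2\gamma$, which drive $X_1$ and $Y_1$. At frequency $\omega$, with $s=i\omega$, the equations for the second well give $X_1=sY_2+k_2X_2$ and $Y_1=m_2Y_2-sX_2$. Substituting these in the equations for the first well and eliminating $Y_2$, we find
\begin{equation}
\Lambda(s)X_2=\left[(k_1+m_2)s+\gamma m_2\right]\xi_X-\left[s(s+\gamma)-r\right]\xi_Y,\qquad r=m_1m_2-1.
\end{equation}
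The standard integrals for a stable quartic~\cite{GR} are
\begin{equation}
\frac\gamma\pi\int_{-\infty}^\infty\frac{(1,\;\omega^2,\;\omega^4)}{|\Lambda(i\omega)|^2}\,d\omega=\frac1{2h}\left(\frac{w_1}{w_0},\;1,\;w_2\right),
\end{equation}
so that at every stable operating point
\begin{equation}
V(\hat X_2)=\frac1{2h}\left[w_2+(k_1+m_2)^2+\gamma^2+2r+\frac{w_1}{w_0}\left(r^2+\gamma^2m_2^2\right)\right].
\label{eq:VX2}
\end{equation}

We now keep the first well resonant and deepen the second, taking $0<x\leq1$ and
\begin{equation}
g_1=2/x,\qquad g_2=2/x^3,\qquad\Delta_1=0,\qquad\Delta_2=x-2/x^3.
\end{equation}
Then $m_1=2/x$, $m_2=x$, $k_1=6/x$ and $k_2=x+4/x^3$. These are all positive, with $r=1$ and $k_1k_2>1$, so the point is stable for every $\gamma>0$. As $x\to0$ at fixed $\gamma$, the bracket in Eq.~(\ref{eq:VX2}) is $40/x^2+O(1)$ and $h=24/x^4+O(x^{-2})$. This gives
\begin{equation}
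V(\hat X_2)=\tfrac56x^2+O(x^4)\to0.
\end{equation}
Already at $x=1/2$ and $\gamma=1$, where $\Delta_2=-15.5$, Eq.~(\ref{eq:VX2}) gives $0.19$, or about 7~dB of squeezing. The damped well here cools the Bogoliubov excitations of the other, as a cavity does for the Duffing oscillator of Ref.~\cite{Lu}. Any residual loss from the second well would impose the floor given in Eq.~(\ref{eq:both}).

The table below compares our three examples and the optimal values with the best values reported for either configuration in Ref.~\cite{OCD}.\footnote{For $\Delta_j=0$, $\gamma=1$, $\epsilon=10$ and $\chi=10^{-2}$, Eq.~(\ref{eq:MF}) reduces to $g_2^3+g_2(g_2^4-1)^2=2$, so that $g_2\approx1.138$. The stationary solution of Eq.~(\ref{eq:Lyap}) then has $V_1\approx0.66$ and $V_2\approx0.69$, close to the reported $0.67$ and $0.72$. It has $DS\approx4.4$, however, rather than $2.8$. We have not resolved this difference, and none of our results depends on it.}
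\begin{center}
\begin{tabular}{||l||c|c|c||}
\hline
 & \;Ref.~\cite{OCD}\; & \;Example\; & \;Optimum\; \\
\hline\hline
Variance, damped well & 0.67 & 0.51 & $1/2$ \\
\hline
Variance, undamped well & 0.62 & 0.19 & $0$ \\
\hline
Duan-Simon sum & 2.8 & 2.13 & $2$ \\
\hline
\end{tabular}
\end{center}

\section{Conclusions}
\label{sec:conclusions}

We have found the optimal squeezing and Duan-Simon inseparability of a pumped dimer with one damped well. The factor of two known from linear theories turns out to be a property of the loss alone. No nonlinearity, non-Gaussianity or modulation can improve on it in the long-time average, either for the damped well or for the Duan-Simon sum. The same entropy balance limits the entanglement of formation to two ebits, however many atoms are present. Collisions, tunnelling and a single pump suffice to approach both variance limits once the well depths can be adjusted, and also to squeeze the undamped well without bound.

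Two questions remain. First, we have not shown that the constants in the bounds on $E_F$ and $\Pi_j$ are optimal. Second, our Bose-Hubbard examples are locally stable operating points, with the system prepared at the corresponding amplitudes and the limit of large atom number taken first. At finite $\chi$ they may be metastable, and we do not claim that they are reached from empty wells. This does not affect the bounds, which hold at every $\chi$. Nor does it affect the optimality of the constants $1/2$ and $2$ among true steady states of general Hamiltonians, since each of our covariance matrices is that of the exact steady state for ${\cal H}_2$.

\end{document}
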